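\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exas}[lem]{Examples}
\newtheorem{ques}[lem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\begin{document}

\title[Density of states of quasicrystals]
{Regularity of the density of states of one-dimensional quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrated density of states of a bounded ergodic Schr\"odinger operator
has modulus of continuity $|\log r|^{-1}$, and in general nothing better. We
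show that for linearly repetitive potentials, and for codings of almost every
interval exchange, the modulus is always $|\log r|^{-\beta}$ for some
$\beta>1$. This follows from a multiplicative ergodic theorem with a power
saving, valid for locally constant cocycles of any rank and uniform in the
cocycle. Examples show that no single $\beta>1$ serves for all these
potentials, and that the exact exponent is $2$ for the Thue--Morse and period
doubling Hamiltonians.
\end{abstract}

\maketitle

\section*{Introduction}

A one-dimensional quasicrystal is commonly modelled by an infinite minimal
subshift $(\Omega,T)$ over a finite alphabet, an ergodic probability measure
$\mu$, and the operators
$$
(H_\om\psi)_n=\psi_{n+1}+\psi_{n-1}+V(T^n\om)\psi_n,\qquad \om\in\Omega,
$$
where $V$ is locally constant (see [DEG] for a survey). By a theorem of Craig
and Simon [CS 1,2], the integrated density of states $N$ of any bounded
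ergodic family satisfies $|N(E+r)-N(E)|\leq C|\log r|^{-1}$. Gan and Kr\"uger
[GK] showed that this cannot be improved, even for limit-periodic potentials.
For the Fibonacci Hamiltonian, on the other hand, $N$ is H\"older continuous
[DG]. The proof relies on the hyperbolicity of the trace map, which is special
to that model and its close relatives.

For quasicrystals in general, the main tool is the uniform ergodic theorem of
Lenz [Le] and Damanik--Lenz [DL]. It implies that transfer matrices grow
subexponentially on the spectrum, but it gives no rate. As far as we know, no
exponent better than that of Craig and Simon has been available for a general
primitive substitution. Our aim is to decide whether their exponent can be
improved for such models, and by how much.

Let $\eta(n)$ be the least measure of a non-empty cylinder of length $n$. The
hypothesis in [DL] is Boshernitzan's condition $\limsup n\eta(n)>0$. We ask
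that it hold on a positive proportion of scales: \emph{for some
$\delta\in(0,1]$ and all large $n$,}
\begin{equation}\label{hyp}
\sum_{j=1}^n\eta(j)\geq\delta\log n .
\end{equation}
In Section 1 we turn this into a statement about recurrence. The condition
holds for all linearly repetitive subshifts, hence for all primitive
substitutions, and for almost every interval exchange.

Section 2 contains the main estimate. For $A:\Omega\to GL_d(\C)$ we write
$A_n(\om)=A(T^{n-1}\om)\cdots A(\om)$. We denote singular values by
$\sigma_1\geq\dots\geq\sigma_d$ and Lyapunov exponents by
$L_1\geq\dots\geq L_d$. Let $\mathcal C(s,\rho)$ be the set of those $A$ which
depend only on $\om_0,\dots,\om_s$ and satisfy $\|A^{\pm1}\|\leq\rho$. Up to a
shift, every locally constant cocycle lies in such a set.

\begin{thmA}
Assume \eqref{hyp}. There is $\gamma\in(0,1)$, depending only on $\delta$ and
$d$, with the following property. For all $s,\rho$ there is $C$ such that
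$$
\bigl|\log\sigma_k(A_n(\om))-nL_k(A)\bigr|\leq Cn^\gamma
$$
for all $A\in\mathcal C(s,\rho)$, $\om\in\Omega$, $n\geq1$ and $1\leq k\leq d$.
\end{thmA}

When $d=1$ this is a bound on Birkhoff sums, of the kind proved by Lagarias
and Pleasants [LP] for linearly repetitive sets and by Zorich [Z] for interval
exchanges. For matrices we follow [DL] in combining recurrence with the
avalanche principle of Goldstein and Schlag [GS]. The new point is to apply
that principle to the error term rather than to the main term. An error which
fails to decrease from one scale to the next creates a gap between singular
values by itself. We therefore need no gap between Lyapunov exponents, and the
constant $C$ stays bounded when exponents collide.

This uniformity is what yields regularity, as we show in Section 3.

\begin{thmB}
Assume \eqref{hyp}, and set $\beta=1/\gamma>1$. Then for $0<r<1/2$:
\begin{enumerate}
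\item[(i)] if $A,A'\in\mathcal C(s,\rho)$ and $\|A-A'\|_\infty\leq r$, then
$$
|L_k(A)-L_k(A')|\leq C|\log r|^{1-\beta}\qquad(1\leq k\leq d);
$$
\item[(ii)] if $V$ is locally constant with values in the real symmetric
$W\times W$ matrices, and $d=2W$, then for all $E\in\R$,
$$
N(E+r)-N(E)\leq C|\log r|^{-\beta}.
$$
\end{enumerate}
\end{thmB}

Thus the exponent of Craig and Simon is never optimal for these models, on the
line or on a strip. The improved exponent does not depend on $V$, and in
particular not on the coupling constant.

In Section 4 we take $W=1$ and $\Omega$ linearly repetitive. We prove that the
best exponent in Theorem B(ii) is determined by the growth of the transfer
matrices on the spectrum. Section 5 applies this to examples.

\begin{thmC}
{\rm (i)} For every $\beta>1$ there is a linearly repetitive potential for
which the estimate of Theorem B(ii) fails with exponent $\beta$.

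{\rm (ii)} For the Thue--Morse and period doubling Hamiltonians, at any
non-zero coupling, there are $c,C>0$ such that for $0<r<1/2$,
$$
c|\log r|^{-2}\leq\sup_{E\in\R}\bigl(N(E+r)-N(E)\bigr)\leq C|\log r|^{-2}.
$$
\end{thmC}

Part (i) says that the range $\beta>1$ in Theorem B is the right one for the
class. Part (ii) comes from transfer matrices of size $\exp(c\sqrt n)$. This
growth was discovered for Thue--Morse by Liu, Qu and Yao [LQY 1], who also
found unbounded trace orbits for period doubling [LQY 2]. A last example shows
that Theorem A fails under Boshernitzan's condition alone.

\section{Recurrence}

By a \emph{word} we mean a finite word occurring in $\Omega$. Let $R(n)$ be the
least integer such that every word of length $R(n)$ contains every word of
length $n$. It is finite by minimality, and non-decreasing in $n$. Since
$\Omega$ is infinite, there are at least $n+1$ words of length $n$. Hence
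$R(n)\geq2n$. Clearly also $\eta(n)\geq1/R(n)$.

The next lemma goes in the other direction. The argument is the one by which
Boshernitzan characterized linear repetitivity in terms of $\eta$ (see [BBL]).

\begin{lem}\label{kac}
For all $n\geq1$ we have $\sum_{j=n}^{R(n)}\eta(j)\leq1$.
\end{lem}

\begin{proof}
Some word $w$ of length $n$ is absent from a word of length $R(n)-1$. Let $U_i$
be the set of $\om$ in which $w$ begins at position $0$ and at none of the
positions $1,\dots,i$. It is a union of cylinders of length $n+i$. By looking
at the last occurrence of $w$ before the word that omits it, we see that $U_i$
is non-empty for $0\leq i\leq R(n)-n$. The sets $T^iU_i$ are pairwise disjoint,
so their measures add up to at most $1$.
\end{proof}

\begin{pro}\label{scales}
Assume \eqref{hyp} and fix an integer $Q\geq1$. There is a power of two
$M>2Q$, depending only on $\delta$ and $Q$, such that the set
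$$
\G:=\{j\geq0: R(Q2^j)\leq(M-1)2^j\}
$$
has at least $\delta J/4$ elements in $[0,J]$ for all large $J$.
\end{pro}

\begin{proof}
Put $n_0=1$, $n_{i+1}=R(n_i)$ and $K=e^{2/\delta}$. Let $M$ be the least power
of two with $M-1\geq2KQ$. Given a large $J$, define $I$ by
$n_I\leq2^J<n_{I+1}$. Lemma \ref{kac} and \eqref{hyp} give
$I+1\geq\delta J\log2$. At most $\frac{\delta}{2}J\log2$ indices $i<I$ can
satisfy $n_{i+1}>Kn_i$. So at least $\frac{\delta}{2}J\log2-1$ of them satisfy
$R(n_i)\leq Kn_i$.

For each such $i$ with $n_i\geq Q$, define $j\leq J$ by
$Q2^j\leq n_i<Q2^{j+1}$. Then $R(Q2^j)\leq Kn_i\leq(M-1)2^j$, so $j\in\G$.
Distinct $i$ give distinct $j$, because $n_{i+1}\geq2n_i$. As
$\frac12\log2>\frac14$, the result follows.
\end{proof}

\begin{exas}
1) A subshift is \emph{linearly repetitive} if $R(n)\leq Kn$ for some $K$ and
all $n$. It then satisfies \eqref{hyp} with $\delta=1/K$. Primitive
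substitutions generate linearly repetitive subshifts {\rm[DHS]}.

2) Since $\eta$ is non-increasing, \eqref{hyp} holds as soon as
$2^i\eta(2^i)\geq c>0$ for a set of $i$ of positive lower density. This is
known for the natural coding of almost every interval exchange with irreducible
permutation. It comes from the recurrence of the Teichm\"uller flow; see
{\rm[CC]}.
\end{exas}

\section{Locally constant cocycles}

We now prove Theorem A. We need only one half of the avalanche principle (see
[GS], and [Sc] for higher rank), and we include its short proof. For scalars
we set $\sigma_2=0$.

\begin{lem}\label{aval}
Let $0<\e\leq1$, and let $g_1,\dots,g_p$ be invertible matrices such that
$$
\sigma_2(g_i)\leq\frac{\e^2}{100}\|g_i\|\quad(i\leq p),\qquad
\|g_{i+1}g_i\|\geq\e\|g_{i+1}\|\,\|g_i\|\quad(i<p).
$$
Then $\|g_p\cdots g_1\|\geq(\e/2)^{p-1}\prod_i\|g_i\|$.
\end{lem}

\begin{proof}
We may assume $\|g_i\|=1$. Write $g_ix=\langle x,u_i\rangle v_i+r_ix$, where
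$u_i,v_i$ are unit vectors, $\|r_i\|\leq\e^2/100$, and the image of $r_i$ is
orthogonal to $v_i$. The second hypothesis gives
$|\langle v_i,u_{i+1}\rangle|\geq0.97\,\e$.

Put $x_1=u_1$, $x_{i+1}=g_ix_i$ and $a_i=|\langle x_i,u_i\rangle|$. Suppose
that $a_i\geq\frac{\e}{2}\|x_i\|$, as is the case for $i=1$. Then
$\|r_ix_i\|\leq\e a_i/50$, so
$$
a_{i+1}\geq0.95\,\e a_i\qquad\text{and}\qquad\|x_{i+1}\|\leq1.02\,a_i .
$$
The assumption therefore passes from $i$ to $i+1$, and
$\|x_{p+1}\|\geq a_p\geq(\e/2)^{p-1}$.
\end{proof}

Fix $A\in\mathcal C(s,\rho)$. Set $\Lambda_k=L_1+\dots+L_k$ and
$$
\phi_k(\om,n):=\log\|\wedge^kA_n(\om)\|-n\Lambda_k,\qquad\phi_0:=0 .
$$
These functions are subadditive along orbits. By the definition of the
exponents,
\begin{equation}\label{mean}
0\leq\int\phi_k(\om,n)\,d\mu(\om)=o(n).
\end{equation}
Since $\log\sigma_k(A_n)-nL_k=\phi_k-\phi_{k-1}$, it is enough to prove that
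$|\phi_k|\leq Cn^\gamma$. The same identity gives, for $1\leq k<d$,
\begin{equation}\label{gap}
\log\frac{\sigma_1(\wedge^kA_n)}{\sigma_2(\wedge^kA_n)}
=\log\frac{\sigma_k(A_n)}{\sigma_{k+1}(A_n)}
=2\phi_k-\phi_{k-1}-\phi_{k+1}+n(L_k-L_{k+1}).
\end{equation}

We measure all the errors together, using the strictly concave weights
$c_k=k(d+1-k)$. They satisfy $c_0=0$, $k\leq c_k\leq d^2$ for $1\leq k\leq d$,
and $2c_k-c_{k-1}-c_{k+1}=2$. Put
$$
B(n):=\max\{\phi_k(\om,\ell)/c_k:\ \om\in\Omega,\ 0\leq\ell\leq n,\
1\leq k\leq d\}.
$$
Then $B$ is non-negative and non-decreasing, $B(1)\leq2\log\rho$, and by
subadditivity
\begin{equation}\label{triv}
\phi_k(\om,\ell)\leq\lceil\ell/m\rceil\,c_kB(m)\qquad(\ell\geq0,\ m\geq1).
\end{equation}

Let $q=5d^2$, and take $M$ and $\G$ from Proposition \ref{scales} with
$Q=2q+1$. We call $m$ a \emph{good scale} if $m=2^j\geq s$ with $j\in\G$. At a
good scale, one long product bounds all shorter products from below.

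\begin{lem}\label{cut}
Let $m$ be a good scale, $(M-1)m\leq\ell\leq Mm$ and $a\in\{q,2q\}$. Then for
all $\om,\om'\in\Omega$ and all $k$,
$$
\phi_k(\om,am)\geq\phi_k(\om',\ell)-(M-a+1)c_kB(m).
$$
\end{lem}

\begin{proof}
The matrix $A_{am}(\om)$ depends on a word of length $am+s\leq Qm$. This word
occurs in $\om'_0\cdots\om'_{\ell-1}$, say at position $t$. With
$t'=\ell-t-am\geq0$ we get
$$
\phi_k(\om',\ell)\leq\phi_k(\om',t)+\phi_k(\om,am)+\phi_k(T^{t+am}\om',t').
$$
As $t+t'\leq(M-a)m$, we have $\lceil t/m\rceil+\lceil t'/m\rceil\leq M-a+1$.
It remains to apply \eqref{triv}.
\end{proof}

The trivial bound \eqref{triv} gives $B(Mm)\leq MB(m)$. The next proposition
lowers the factor $M$ to $M-1$.

\begin{pro}\label{gain}
If $m$ is a good scale, then $B(Mm)\leq(M-1)B(m)+3$.
\end{pro}

\begin{proof}
Write $b=B(m)$. If $b\leq3$ the trivial bound suffices. Suppose that $b>3$ and
that $\phi_k(\om',\ell)>(M-1)c_kb$ for some $k$, $\om'$ and $\ell\leq Mm$. By
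\eqref{triv} we must have $\ell>(M-1)m$. Lemma \ref{cut} then gives, for
\emph{every} $\om$,
\begin{equation}\label{tight}
(a-2)c_kb\leq\phi_k(\om,am)\leq ac_kb,\qquad a\in\{q,2q\}.
\end{equation}

Consider the matrices $g_i=\wedge^kA_{qm}(T^{(i-1)qm}\om)$, and set
$\e=e^{-2c_kb}$. By \eqref{tight},
$\|g_{i+1}g_i\|\geq\e\|g_{i+1}\|\|g_i\|$. If $k<d$, we apply \eqref{gap},
bounding $\phi_k$ by \eqref{tight} and $\phi_{k\pm1}$ by \eqref{triv}:
\begin{align*}
\log\frac{\sigma_1(g_i)}{\sigma_2(g_i)}
&\geq\bigl(2(q-2)c_k-qc_{k-1}-qc_{k+1}\bigr)b\\
&=(2q-4c_k)b\ \geq\ 4c_kb+2b\ >\ \log(100/\e^2).
\end{align*}
If $k=d$, the $g_i$ are scalars. In both cases Lemma \ref{aval} applies, and
for all $\om$ and $p$,
$$
\phi_k(\om,pqm)\geq p\bigl((q-2)c_kb-2c_kb-\log2\bigr)\geq p .
$$
This contradicts \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Constants may depend on $\Omega,\delta,d,s,\rho$, but not otherwise on $A$.

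{\bf Step 1.} We bound $\phi_k$ from above. Write $M=2^h$ and
$y_j=2^{-j}(B(2^j)+3)$. The sequence $(y_j)$ is non-increasing by \eqref{triv}.
If $2^j$ is a good scale, Proposition \ref{gain} and $M\geq3$ give
$$
y_{j+h}\leq(1-1/M)\,y_j .
$$
By Proposition \ref{scales}, the interval $[0,J-h]$ contains at least
$\delta J/(4h)-C$ such indices $j$ at mutual distance at least $h$. Hence
$y_J\leq C(1-1/M)^{\delta J/(4h)}$. Since $B$ is non-decreasing,
\begin{equation}\label{upper}
B(n)\leq Cn^\theta,\qquad
\theta:=1+\frac{\delta}{4h}\log_2\Bigl(1-\frac1M\Bigr)\in(0,1).
\end{equation}

{\bf Step 2.} We bound $\phi_k$ from below when $L_k-L_{k+1}$ is not too small.
Since $|\phi_k(\om,n)|\leq2kn\log\rho$, we may assume that $n$ is large. Let
$m$ be the largest good scale not exceeding $n$. Proposition \ref{scales}
implies $m\geq cn^{\delta/4}$. Put $D=Md^2B(m)+5\leq Cm^\theta$. By
\eqref{mean}, for each $k$ there is $\om'$ with $\phi_k(\om',Mm)\geq0$. Lemma
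\ref{cut} and \eqref{triv} therefore give
$$
|\phi_k(\om,am)|\leq D\qquad\text{for all }\om,\ k\text{ and }a\in\{q,2q\}.
$$

Call $k$ \emph{separated} if $k\in\{0,d\}$ or $qm(L_k-L_{k+1})\geq11D$. For
separated $k\geq1$, the matrices $g_i=\wedge^kA_{qm}(T^{(i-1)qm}\om)$ satisfy
the hypotheses of Lemma \ref{aval} with $\e=e^{-3D}$. Indeed, when $k<d$ the
quantity \eqref{gap} at length $qm$ is at least $7D\geq6D+\log100$. We obtain
$\phi_k(\om,pqm)\geq-5pD$ for all $p$. Taking $p=\lceil n/(qm)\rceil$,
\begin{align*}
\phi_k(\om,n)&\geq\phi_k(\om,pqm)-\phi_k(T^n\om,pqm-n)\\
&\geq-5pD-D\ \geq\ -Cnm^{\theta-1}.
\end{align*}

{\bf Step 3.} We treat the remaining $k$ by concavity. Let $k_1<k_2$ be
consecutive separated indices, and set $\tau=11nD/(qm)\leq Cnm^{\theta-1}$.
Since \eqref{gap} is non-negative, at $(\om,n)$ we have
$\phi_{k-1}+\phi_{k+1}-2\phi_k\leq\tau$ for $k_1<k<k_2$. Thus
$$
k\mapsto\phi_k(\om,n)+\tfrac{\tau}{2}(k-k_1)(k_2-k)
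$$
is concave on $[k_1,k_2]$, and its minimum is attained at an endpoint. By Step
2, $\phi_k(\om,n)\geq-Cnm^{\theta-1}$ for every $k$. Together with
\eqref{upper}, this proves the theorem with $\gamma=1-\delta(1-\theta)/4$.
\end{proof}

\section{Moduli of continuity}

A growth bound for one cocycle controls the top exponent of its neighbours.
Estimates of the following kind are standard for transfer matrices (see e.g.\
[DT]).

\begin{lem}\label{pert}
Let $G,G'$ be continuous cocycles with $\|G-G'\|_\infty\leq r$. Suppose that
$\|G_\ell(\om)\|\leq e^{\ell\Lambda+x}$ for all $\om$ and $0\leq\ell\leq n$.
Then
$$
L_1(G')\leq\Lambda+\frac xn+re^{x-\Lambda}.
$$
\end{lem}

\begin{proof}
Write $G'=G+(G'-G)$ and expand the product $G'_n$. A term with $j$ factors
$G'-G$ contains $j+1$ products of the form $G_\ell$, of total length $n-j$.
Hence
$$
\|G'_n\|\leq\sum_{j=0}^n\binom njr^je^{(n-j)\Lambda+(j+1)x}
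=e^{n\Lambda+x}(1+re^{x-\Lambda})^n .
$$
Finally $L_1(G')\leq\frac1n\log\sup\|G'_n\|$.
\end{proof}

Let $V$ be as in Theorem B, and let $\nu=dN$ be the density of states,
normalized to have mass $1$. It is the weak limit of the normalized eigenvalue
counting measures of $H_\om$ on long intervals. Its support is the spectrum
$\Sigma$, which does not depend on $\om$. The transfer cocycle at energy
$z\in\C$ is
$$
A^z=\begin{pmatrix}z-V&-I\\ I&0\end{pmatrix}.
$$
The Thouless formula (see [CS 1,2], [KS]) states that for all $z\in\C$,
$$
g(z):=\int\log|z-E|\,d\nu(E)=\frac1W\sum_{k=1}^WL_k(A^z).
$$
The mean of $g$ over the circle $|z-E|=t$ exceeds $g(E)$ by
$\int\log^+(t/|E-E'|)\,d\nu(E')$. Write $I(E,r)=[E-r,E+r]$. Taking $t=\sqrt r$
with $r<1$, we get
\begin{equation}\label{jensen}
\tfrac12|\log r|\;\nu(I(E,r))\leq\max_{|z-E|=\sqrt r}g(z)-g(E).
\end{equation}

\begin{proof}[Proof of Theorem B]
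We may assume that $r$ is small. By Theorem A there is $C_0$ such that
$G=\wedge^kA$ satisfies the hypothesis of Lemma \ref{pert} for every $n$, with
$\Lambda=\Lambda_k(A)$ and $x=C_0n^\gamma$. Let $n$ be the largest integer with
$C_0n^\gamma\leq\frac12|\log r|$. Since $\|\wedge^kA-\wedge^kA'\|\leq Cr$, we
obtain
$$
\Lambda_k(A')-\Lambda_k(A)\leq C_0n^{\gamma-1}+C\sqrt r
\leq C|\log r|^{1-\beta}.
$$
The constants are uniform on $\mathcal C(s,\rho)$, so we may exchange $A$ and
$A'$. This proves (i).

For (ii) it is enough to consider $E$ within distance $1$ of $\Sigma$. The
cocycles $A^z$ with $|z-E|\leq1$ then lie in a single set $\mathcal C(s,\rho)$.
By (i), the right side of \eqref{jensen} is at most $C|\log r|^{1-\beta}$.
\end{proof}

\begin{rem}
A primitive substitution acts on tuples of matrices, one for each letter, by a
polynomial map. Up to normalization, the Green function of this map is $L_1$.
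Theorem B(i) gives it a modulus of continuity on every compact set of
invertible tuples, with no assumption on the dynamics of the map.
\end{rem}

\section{Transfer matrices on the spectrum}

From now on $W=1$. For real $E$ we set
$$
x_E(n):=\max\{\log\|A^E_\ell(\om)\|:\ \om\in\Omega,\ 0\leq\ell\leq n\}.
$$
We use Johnson's theorem [J] in the following form. If $E\notin\Sigma$, then
$A^E$ is uniformly hyperbolic, so $x_E(n)$ grows linearly. If $E\in\Sigma$,
then $H_\om u=Eu$ has a non-zero bounded solution for some $\om$.

Under Boshernitzan's condition, $L_1(A^E)=0$ for $E\in\Sigma$ [DL]. So under
\eqref{hyp}, Theorem A gives
\begin{equation}\label{stretch}
\sup_{E\in\Sigma}x_E(n)\leq Cn^\gamma .
\end{equation}
In particular no eigenfunction decays faster than $\exp(-C|n|^\gamma)$. We now
compare $x_E$ with the local behaviour of $\nu$ in both directions.

\begin{thm}\label{local}
Let $\Omega$ be linearly repetitive. There is $c>0$ such that for all
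$E\in\Sigma$ and $n\geq3$, with $x=x_E(n)$,
\begin{enumerate}
\item[(i)] $\nu\bigl(I(E,n^{-2}e^{-2x})\bigr)\leq1/n$;
\item[(ii)] $\nu\bigl(I(E,20e^{-x/2})\bigr)\geq c/n$, provided $x\geq6$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{pert} with $\Lambda=0$ gives $g(z)\leq(x+1)/n$ for
$|z-E|=e^{-x}/n$. Since $g(E)\geq0$ and $\log n\geq1$, (i) follows from
\eqref{jensen}.

For (ii) we construct an approximate eigenfunction. After shifting and scaling
a bounded solution, we have $\om$ and a real solution of $H_\om u=Eu$ such that
the vectors $U_j=(u_j,u_{j-1})$ satisfy $\|U_0\|=1$ and $\|U_j\|\leq2$. For
$j\in\Z$ let $F_j\in SL_2(\R)$ be the transfer matrix from $0$ to $j$, so that
$U_j=F_jU_0$.

A word realizing $x$ occurs in $\om$ between positions $0$ and $Cn$. Thus
$e^x=\|F_jF_i^{-1}\|\leq\|F_j\|\|F_i\|$ for some $0\leq i<j\leq Cn$. The same
holds to the left of $0$. We get $-Cn\leq j_-<0<j_+\leq Cn$ with
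$\|F_{j_\pm}\|\geq e^{x/2}$.

Let $S_\pm$ be a unit vector most contracted by $F_{j_\pm}$. Since
$\|F_{j_\pm}U_0\|\leq2$, the component of $U_0$ orthogonal to $S_\pm$ has norm
at most $2e^{-x/2}$. With a suitable choice of signs,
$$
\|F_{j_\pm}S_\pm\|\leq e^{-x/2}\qquad\text{and}\qquad
\|S_\pm-U_0\|\leq4e^{-x/2}.
$$
Let $u^\pm$ be the solution with initial data $S_\pm$. Define $\psi$ to be
$u^+$ on $[0,j_+-1]$, $u^-$ on $[j_-,-1]$, and $0$ elsewhere. Then
$\|\psi\|\geq1-8e^{-x/2}\geq1/2$. Only the two ends and the junction contribute
to $(H_\om-E)\psi$, so
$$
\|(H_\om-E)\psi\|\leq2e^{-x/2}+\|S_+-S_-\|\leq20e^{-x/2}\|\psi\|.
$$

This inequality involves a word of length $O(n)$, which recurs with gaps $O(n)$
in every element of $\Omega$. An interval of length $\ell$ therefore holds
$c\ell/n-O(1)$ translates of $\psi$ that satisfy it, with supports at mutual
distance at least $3$. These translates are orthogonal, and so are their images
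under $H-E$. Hence the inequality holds on their span. The restriction of $H$
to the interval then has at least $c\ell/n-O(1)$ eigenvalues in
$I(E,20e^{-x/2})$. Letting $\ell\to\infty$ proves (ii).
\end{proof}

An interval of length $r$ with positive measure lies in $I(E,r)$ for some
$E\in\Sigma$. So the theorem has the following consequence.

\begin{cor}\label{equiv}
Let $\Omega$ be linearly repetitive and $\beta>1$. Then $N$ has modulus of
continuity $O(|\log r|^{-\beta})$ if and only if
$\sup_{E\in\Sigma}x_E(n)=O(n^{1/\beta})$. It is H\"older continuous if and only
if $\sup_{E\in\Sigma}x_E(n)=O(\log n)$.
\end{cor}

\section{Examples}

The first two examples prove Theorem C. The third concerns the hypothesis
\eqref{hyp}.

\subsection{Exponents close to one}
Fix $p\geq3$ and consider the primitive substitution $\zeta(a)=a^pb$,
$\zeta(b)=b^pa$. In the sequences that it generates, replace $a$ by the three
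potential values $3,0,0$ and $b$ by $0,-3,0$. The resulting subshift is
linearly repetitive.

At energy $0$ the one-step matrices are
$S_v=\left(\begin{smallmatrix}-v&-1\\1&0\end{smallmatrix}\right)$, and one
checks that
$$
S_0S_0S_3=-S_3,\qquad S_0S_{-3}S_0=S_3^{-1}.
$$
Up to sign, the transfer matrices across $\zeta^j(a)$ and $\zeta^j(b)$ are
therefore $S_3^{(p-1)^j}$ and its inverse. These blocks have length $3(p+1)^j$,
and $S_3$ is hyperbolic. Apart from boundedly many sites, any word is a
concatenation of at most $2p$ blocks of each level $j$. It follows that
$x_0(n)$ is comparable to $n^{\gamma_p}$, where
$$
\gamma_p=\frac{\log(p-1)}{\log(p+1)}\in(0,1).
$$
In particular the subshift is infinite and $0\in\Sigma$. By Corollary
\ref{equiv}, the estimate of Theorem B(ii) fails for $\beta>1/\gamma_p$. Since
$\gamma_p\to1$ as $p\to\infty$, this proves Theorem C(i).

\subsection{Thue--Morse and period doubling}
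Here $\zeta(a)=ab$, while $\zeta(b)=ba$ for Thue--Morse (TM) and $\zeta(b)=aa$
for period doubling (PD). The potential takes values $v_a\neq v_b$ on the two
letters. Theorem C(ii) follows from Theorem \ref{local} and the next
proposition. For TM, growth of this order is due to [LQY 1]. We give a direct
proof, which covers both models and is uniform in $E$ and $\om$.

\begin{pro}
In both models $\sup_{E\in\Sigma}x_E(n)\leq C\sqrt n$. There is also
$E\in\Sigma$ such that $x_E(n)\geq c\sqrt n$ for all large $n$.
\end{pro}

\begin{proof}
Let $P_n,Q_n$ be the transfer matrices across $\zeta^n(a),\zeta^n(b)$, and put
$t_n=\tr P_n$. We use the identities $P^2=(\tr P)P-I$ and
$PQP=\tr(PQ)P-Q^{-1}$ in $SL_2$. For $n\geq1$ they give
\begin{align*}
\text{(TM)}\quad P_{n+2}&=P_nQ_n^2P_n
 =t_n\bigl((t_{n+1}-1)P_n-Q_n^{-1}\bigr)+I,\\
\text{(PD)}\quad P_{n+2}&=P_n^2Q_nP_n=t_{n+1}(t_nP_n-I)-P_nQ_n^{-1}.
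\end{align*}
For TM, $\tr Q_n=t_n$, and the formula also holds with $P$ and $Q$ exchanged.
For PD the formula also holds for $n=0$, and we have $Q_{n+1}=P_n^2$ and
$P_{n+1}Q_{n+1}^{-1}=(P_nQ_n^{-1})^{-1}$. So in that case $P_nQ_n^{-1}$ is the
unipotent matrix $P_0Q_0^{-1}$ or its inverse. Taking traces,
$$
\text{(TM)}\ \ t_{n+2}=t_n^2(t_{n+1}-2)+2,\qquad
\text{(PD)}\ \ t_{n+2}=t_{n+1}(t_n^2-2)-2 .
$$

{\bf Step 1.} We claim that for $E\in\Sigma$,
\begin{equation}\label{alt}
\min(|t_n|,|t_{n+1}|)\leq4\qquad\text{for all }n\geq1 .
\end{equation}
If this fails for some $n$, then in both models
$|t_{j+2}|\geq t_j^2|t_{j+1}|/4$ for all $j\geq n$, by induction. The positive
numbers $\tau_j=\log(|t_j|/2)$ satisfy $\tau_{j+2}\geq\tau_{j+1}+2\tau_j$. Hence
$\tau_j\geq c2^j$, which contradicts \eqref{stretch}.

{\bf Step 2.} We show that \eqref{alt} implies $x_E(n)\leq C\sqrt n$, uniformly
for bounded $E$. Put $h_n=\max(4,|t_n|,|t_{n+1}|)$. If $|t_{n+1}|\leq4$, the
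recursions bound $|t_{n+2}|$, and then $|t_{n+3}|$, by $Ch_n^2$. Otherwise
$|t_{n+2}|\leq4$ and $|t_{n+3}|\leq Ct_{n+1}^2$. In either case
$h_{n+2}\leq Ch_n^2$, so $\log h_n\leq C2^{n/2}$.

By the matrix identities, passing from $n$ to $n+2$ multiplies
$\max(\|P_n\|,\|Q_n\|)$ for TM, and $\|P_n\|$ for PD, by at most $Ch_n^2$. Thus
$\log\|P_n\|$ and $\log\|Q_n\|$ are $O(2^{n/2})$. A word of length at most $2^n$
is a concatenation of blocks $\zeta^j(a),\zeta^j(b)$, with at most two blocks
for each $j\leq n$. Summing over $j$ gives the bound.

{\bf Step 3.} We construct an energy where this order is attained. Put
$w_n=t_{n-1}^2-2-t_n$. Direct computation gives
\begin{align*}
\text{(TM)}\quad& w_2=(v_a-v_b)^2, & w_{n+1}&=(2-t_n)w_n\quad(n\geq2),\\
\text{(PD)}\quad& w_1=(E-v_a)(v_b-v_a), & w_{n+1}&=-t_nw_n\quad(n\geq1).
\end{align*}
Let $K=[-1,0]$ for TM and $K=[\sqrt2,2]$ for PD. Call a compact interval $J$ of
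energies \emph{$n$-admissible} if $t_n(J)=K$ and $w_n>0$ on $J$. For TM there
is a $2$-admissible interval, since the discriminant $t_2$ takes every value in
$[-2,2]$. For PD there is a $1$-admissible interval. Indeed
$t_1=(E-v_a)(E-v_b)-2$, and $w_1>0$ on the half-line that starts at $v_b$ and
avoids $v_a$.

We claim that an $n$-admissible interval $J$ contains an $(n+2)$-admissible
interval on which
\begin{equation}\label{grow}
w_{n+2}\geq\sqrt2\,w_n\max(1,w_n).
\end{equation}

For TM, on $J$ we have $w_{n+1}\geq2w_n$ and
$t_{n+1}=t_n^2-2-w_{n+1}\leq-1-2w_n$. Hence $w_{n+2}\geq2w_n(3+2w_n)$. Moreover
$t_{n+2}=2$ where $t_n=0$, and $t_{n+2}=t_{n+1}<-1$ where $t_n=-1$. So
$t_{n+2}$ maps a subinterval of $J$ onto $K$.

For PD, on $J$ we have $t_{n+1}=t_n^2-2+t_nw_n\geq w_n$ and
$w_{n+2}=t_{n+1}t_nw_n$. Moreover $t_{n+2}=-2$ where $t_n=\sqrt2$, and
$t_{n+2}=2+4w_n$ where $t_n=2$. So $t_{n+2}$ maps a subinterval of $J$ onto
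$K$. On that subinterval $t_{n+1}=(t_{n+2}+2)/(t_n^2-2)\geq1$, which gives
\eqref{grow}.

Let $E$ belong to all the nested intervals so obtained. Every other trace lies
in $K$, so \eqref{alt} holds. By Step 2, $x_E(n)=o(n)$, and hence $E\in\Sigma$.
By \eqref{grow}, for all large $n$ of the appropriate parity,
$$
4\|P_{n-1}\|^2\geq t_{n-1}^2\geq w_n\geq\exp(c2^{n/2}).
$$
Since $x_E$ is non-decreasing, $x_E(n)\geq c\sqrt n$ for all large $n$.
\end{proof}

The exponent given by the proof of Theorem A is explicit, but very close to
$1$, and we do not know how to compute the best one in general.

\begin{ques}
Which numbers occur as the supremum of the admissible exponents $\beta$ for a
primitive substitution Hamiltonian?
\end{ques}

\subsection{A Boshernitzan subshift without power saving}
Starting from the letters $X_0^\pm=\pm1$, define
$$
X_j^\pm=(X_{j-1}^\pm)^{2^j}(X_{j-1}^\mp)^{2^j}(X_{j-1}^\pm)^{2^j},
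$$
and let $\Omega$ be the minimal subshift generated by these words. The word
$X_j^+$ has length $\ell_j=3^j2^{j(j+1)/2}$, and its letters add up to
$3^{-j}\ell_j$.

A word of length $n=(2^j-1)\ell_{j-1}$ meets at most $2^j$ consecutive blocks
$X_{j-1}^\pm$, among which the sign changes at most once. It therefore occurs
in both $X_j^+$ and $X_j^-$, so that $R(n)\leq2\ell_j\leq12n$. Thus
Boshernitzan's condition holds, and $\Omega$ is uniquely ergodic [Bo]. By
symmetry, the scalar cocycle $A(\om)=e^{\om_0}$ has exponent $0$. Yet along
$X_j^+$ we have $\log A_{\ell_j}=3^{-j}\ell_j=\ell_j^{1-o(1)}$. The conclusion
of Theorem A fails for every $\gamma<1$.

\end{document}
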